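\documentclass[notitlepage,aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Computing individual eigenstates of many-body localized chains in provably polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Excited-state versions of the density matrix renormalization group work well for many-body localized (MBL) chains, but they are not known to approach a single eigenstate of a long chain. We give a classical algorithm that provably does. It makes one sweep of simulated weak measurements of time-averaged local operators, and it needs no knowledge of the local integrals of motion (l-bits). Suppose that the l-bits are exponentially localized, with any localization length, and that local operators dephase as a power law. For $L$ spins, the algorithm then returns in time $\mathrm{poly}(L/\eps)$ a matrix-product state that has fidelity $1-\eps$ with an exact eigenstate, sampled uniformly from the spectrum up to error $\eps$. We prove the dephasing condition for random l-bit fields, and we derive it from limited level attraction when the localization length is short. For a class of strongly disordered chains, limited level attraction alone gives a quasi-polynomial running time. Under operator-norm versions of the hypotheses, any energy or magnetization pattern can also be targeted.
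\end{abstract}

\maketitle

\noindent{\bf Introduction:}
In a many-body localized (MBL) chain, disorder prevents thermalization, and eigenstates of nearly equal energy differ strongly in their local properties. Thermal averages erase these differences, so one wants access to single eigenstates. The phase is characterized by a complete set of quasi-local conserved spins, or l-bits~\cite{SPA,HNO}. Their existence at strong disorder has been derived from an assumption on level statistics called limited level attraction (LLA)~\cite{Imbrie,DHH,Borgnia}. MBL eigenstates are weakly entangled and are well approximated by matrix-product states (MPSs)~\cite{Friesdorf}. Finding these MPSs is a separate problem, because the level spacing is exponentially small in the length $L$.

Khemani, Pollmann and Sondhi~\cite{KPS} addressed it with DMRG-X, a version of the density matrix renormalization group that selects each local update by its overlap with the current state. They obtained very small energy variances and estimated that the cost is polynomial in $L$. Other methods target an energy~\cite{YPC,KK} or approximate the diagonalizing unitary~\cite{PKCS,WPS,Liu}. The support for these methods is numerical. A small variance no longer certifies a single eigenstate once the energy width exceeds the level spacing. DMRG-X has also been seen to favor weakly entangled states~\cite{Devakul}.

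The closest rigorous algorithm we know is due to Huang~\cite{Huang}. Assuming a logarithmic light cone, it constructs in polynomial time a mixed state in an energy window of width $1/\mathrm{poly}(L)$. Such a window still holds exponentially many levels, and Ref.~\cite{Huang} argues from the time--energy uncertainty relation that a generic single eigenstate cannot be computed efficiently. Later simulation results concern the dynamics~\cite{Ehrenberg,Borgnia}.

Here we show that single MBL eigenstates can be computed in polynomial time. The idea is to measure, instead of the energy, the \emph{local reduced density matrices of the eigenstate}. Their entries are the eigenvalues of time-averaged local operators. These operators commute with one another and can be computed on windows of $O(\ln L)$ sites. A rough measurement of all of them fixes every l-bit, although we never learn what the l-bits are. The state therefore collapses onto one eigenstate, and the Born rule removes the sampling bias.

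We first state the hypotheses and the algorithm, then its guarantee. We next verify the hypotheses in three settings and treat energy targeting. Complete proofs are in the Supplement. Several ingredients are known. Time averages were introduced as local integrals of motion in Ref.~\cite{CKVA}, the light cone was derived from l-bits in Ref.~\cite{KCA}, and l-bits were built numerically from small windows in Ref.~\cite{Kul}. Collapse under repeated nondemolition measurements was analyzed in Ref.~\cite{BB}.

\medskip\noindent{\bf Measurement-Sweep Method:}
Consider $L\ge2$ spins-$1/2$ with Hamiltonian
\begin{equation}
H=\sum_J H_J,\qquad \|H_J\|\le\min\{1,e^{-(|J|-b)/\xi}\},
\label{eq:H}
\end{equation}
where $J$ runs over intervals, $H_J$ is Hermitian and acts on $J$, $b\ge0$ and $\xi>0$. For $b\ge2$ this includes, in suitable units, every nearest-neighbor chain, such as the random-field Heisenberg chain of Ref.~\cite{KPS}. We write $H^I=\sum_{J\subseteq I}H_J$, and $B_r(i)$ for the sites within distance $r$ of $i$.

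Let $U$ be a unitary that maps the $\sigma^z$ product states to eigenstates $|\alpha\rangle$ of $H$, with $\alpha\in\{\pm1\}^L$. The l-bits are $\tau^a_i=U\sigma^a_iU^\dagger$ for $a=x,y,z$, so that $\tau_i^z|\alpha\rangle=\alpha_i|\alpha\rangle$. Let $\tau^a_{i,r}$ be the normalized partial trace of $\tau_i^a$ onto $B_r(i)$; it keeps the Pauli strings supported there. For an operator $X$ define
\begin{equation}
X(t)=e^{iHt}Xe^{-iHt},\qquad X_T=\frac1T\int_0^TX(t)\,dt,\qquad
\overline X=\sum_\alpha\langle\alpha|X|\alpha\rangle\,|\alpha\rangle\langle\alpha| .
\end{equation}
The time average taken with $H^I$ in place of $H$ is denoted by $X^I_T$. We use the operator norm $\|X\|=\|X\|_\infty$ and the smaller norm $\|X\|_2=(2^{-L}\mathrm{tr}\,X^\dagger X)^{1/2}$.

For $p=2$ or $p=\infty$, our hypotheses are
\begin{align}
\|\tau^a_i-\tau^a_{i,r}\|_p&\le e^{-(r-b)/\xi},\tag{L$_p$}\\
\|P_T-\overline P\|_p&\le G\,e^{\kappa r}\,T^{-\nu}.\tag{D$_p$}
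\end{align}
They must hold for all $i$ and $a$, all integers $r\ge0$, all $T\ge1$ and all Pauli strings $P$ supported in $B_r(i)$. Here $G\ge1$, $\kappa\ge0$ and $\nu>0$.

Hypothesis (L$_p$) is the usual localization of the l-bits. It puts no constraint on their structure below the length $b$, which leaves room for resonances and thermal inclusions. Hypothesis (D$_p$) says that local operators dephase as some power of time, as expected in the MBL phase~\cite{quench}. The case $p=2$ controls typical eigenstates, and $p=\infty$ controls all of them.

The algorithm is given the terms $H_J$ and the numbers $b,\xi,G,\kappa,\nu$, but not $U$. It uses two radii $r<R$, a time $T$ and a repetition count $M$. Starting from an MPS $\psi$, it does the following for $n=1,\dots,L$.
\begin{enumerate}
\item[(i)] Diagonalize $H^I$ on the window $I=B_R(n)$. For each Pauli string $P$ supported in $B_r(n)$, form $A=P^I_T$ and
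\begin{equation}
K_\pm=\left(\tfrac12\pm\tfrac14A\right)^{1/2}.
\label{eq:K}
\end{equation}
\item[(ii)] For each such $P$, repeat $M$ times: draw a sign $\pm$ with probability $\|K_\pm\psi\|^2$, and replace $\psi$ by $K_\pm\psi/\|K_\pm\psi\|$.
\item[(iii)] Update the MPS tensors and move the window by one site.
\end{enumerate}
There is only one sweep, and no truncation. The time $T$ enters only through the factors $(e^{i\omega T}-1)/(i\omega T)$ that multiply the matrix elements of $P$, where $\omega$ is a transition frequency of $H^I$.

\medskip\noindent{\bf Comparison with exact eigenstates:}
The output can be compared with the true eigenstates at any system size.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$ and assume {\rm(L$_p$)} and {\rm(D$_p$)}.
If $p=2$, start from a uniformly random $\sigma^z$ product state, and put $\chi_0=1$ and $w_\alpha=2^{-L}$.
If $p=\infty$, start from any normalized MPS $\phi$ of bond dimension $\chi_0$, and put $w_\alpha=|\langle\alpha|\phi\rangle|^2$.
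The parameters in Eq.~\eqref{eq:par} satisfy
\begin{equation}
R=O\big(1+b+\xi\ln(GL/\eps)\big).
\label{eq:R}
\end{equation}
With them, the sweep takes $\chi_0^3\,2^{O(R)}L\ln(L/\eps)$ operations and returns an MPS $\psi$ of bond dimension at most $4^R\chi_0$. There is a label $\hat\alpha$, determined by the measurement outcomes, such that
\begin{equation}
\mathbb E\big[1-|\langle\hat\alpha|\psi\rangle|^2\big]\le\eps^2,\qquad
\frac12\sum_\alpha\big|\Pr(\hat\alpha=\alpha)-w_\alpha\big|\le\eps .
\label{eq:main}
\end{equation}
The implied constants depend only on upper bounds for $\xi$, $\kappa$ and $1/\nu$.
\end{theorem}

By Markov's inequality, the fidelity is at least $1-\eps$ with probability at least $1-\eps$. This is the fidelity of the entire $L$-spin wave function. If $b=O(\ln L)$ and $G=\mathrm{poly}(L)$, the running time is polynomial in $L/\eps$ for \emph{every} localization length $\xi$.

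The proof uses (L$_p$) only for $a=z$. It does not assume that $\tau_i^z$ is close to $\sigma^z_i$, or that the input resembles an eigenstate. The mean energy variance of the output is at most $4\|H\|^2\eps^2$, so it falls at least as a power of the bond dimension. There is no conflict with the uncertainty relation invoked in Ref.~\cite{Huang}. We isolate the eigenvector, but we learn its eigenvalue only to inverse-polynomial accuracy.

\medskip\noindent{\bf Disordered chains:}
We now derive the hypotheses from more familiar ones. A random Hamiltonian satisfies LLA with constants $C_0\ge1$ and $\theta>0$ if, for every interval $I$ and every $\delta>0$,
\begin{equation}
\Pr\big(\text{smallest level spacing of }H^I<\delta\big)\le C_0^{|I|}\delta^\theta .
\label{eq:LLA}
\end{equation}
Here $H^I$ acts on the spins of $I$, and levels are counted with multiplicity~\cite{Imbrie,DHH}. Exponentially small spacings are allowed.

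\begin{theorem}\label{thm:dis}
Let $0<\eps<1$. Each of the following conclusions holds with probability at least $1-2\eps$ over the disorder. Running times refer to a product-state input.

{\rm(a)} \emph{Random l-bit fields.} Fix any $U$ satisfying {\rm(L$_2$)} and any real function $H_0$ of the $\tau^z_i$. Let $H=H_0+\sum_ih_i\tau_i^z$ be presented in the form \eqref{eq:H}, where the $h_i$ are independent with densities at most $f$. Then {\rm(D$_2$)} holds with $G^2=6L(1+4f)/\eps$, $\kappa=2$ and $\nu=1/4$. For every $\xi$, the time is polynomial in $L$, $2^b$, $f$ and $1/\eps$.

{\rm(b)} \emph{Exponentially rare inclusions.} Let $H$ be a nearest-neighbor chain whose terms have norm at most $1$. Suppose that each $\tau_i^a$ is, for every $r$, within $\Gamma_ie^{-r/\xi}$ in operator norm of an operator on $B_r(i)$, where $\Pr(\Gamma_i>x)\le C_1x^{-v}$ for some $C_1\ge1$ and $v>0$. Assume LLA and $72\,\xi\,(1+\theta^{-1}\ln C_0)\le1$. Then {\rm(L$_\infty$)} and {\rm(D$_\infty$)} hold with $b$ and $\ln G$ both $O(\ln(L/\eps))$. Up to a constant factor, the time is at most
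\begin{equation}
L\,(L/\eps)^{O(\xi+\xi/v)}\ln(L/\eps),
\label{eq:time}
\end{equation}
where the constant in the exponent depends only on $C_0$ and $\theta$.

{\rm(c)} \emph{LLA alone.} Let
\begin{equation}
H=\sum_ih_i\sigma_i^z+\sum_J\gamma^{|J|}x_JW_J ,
\label{eq:DHH}
\end{equation}
where the $W_J$ are fixed Hermitian operators on intervals $J$ with $\|W_J\|\le1$, and the $h_i$ and $x_J$ are independent and uniform on $[0,1]$. For every $C_0$ and $\theta$ there are $\gamma_1>0$ and $d\in(0,1)$ with the following property. If $0<\gamma<\gamma_1$ and LLA holds, then $H/2$ satisfies \eqref{eq:H}, {\rm(L$_\infty$)} and {\rm(D$_\infty$)} with $b$ and $\ln G$ both $O(\ln^{1/d}(L/\eps))$. The time is $\exp[O(\ln^{1/d}(L/\eps))]$.
\end{theorem}

Case (a) is the phenomenological l-bit model, written in terms of the physical spins so that $U$ is hidden. It needs no assumption on level statistics.

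In case (b), the localization condition is the class PLIOM(1) of Ref.~\cite{Borgnia}. It formalizes the picture behind the cost estimate of Ref.~\cite{KPS}, in which the largest inclusion has length $O(\ln L)$. The exponent of $L$ in Eq.~\eqref{eq:time} tends to $1$ as the localization length $\xi$ and the inclusion scale $\xi/v$ tend to zero at fixed $C_0$ and $\theta$.

Case (c) takes the l-bits from the theorem of De Roeck, Hannani and Huveneers~\cite{DHH}. It includes the Heisenberg chain with random fields and weak random exchange. The time is quasi-polynomial because their bound on the probability of a resonant region is a stretched exponential.

\medskip\noindent{\bf Energy targeting:}
Sampling does not reach rare eigenstates, and Ref.~\cite{KPS} found that selecting local updates by energy converges poorly. The sweep nevertheless leads to a targeting algorithm. The reason is that, for $p=\infty$, the accuracy of its output does not depend on the accuracy of its input. We can therefore apply a local operator to a computed eigenstate, sweep again, and move from eigenstate to eigenstate without accumulating errors.

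\begin{theorem}\label{thm:target}
Assume {\rm(L$_\infty$)} and {\rm(D$_\infty$)}. Let $O$ be any operator of the form \eqref{eq:H}, let $E$ be real, and let $0<\delta,\eps<1$. There is an algorithm that returns, with probability at least $1-\eps$, an MPS of fidelity at least $1-\eps$ with an eigenstate $|\alpha\rangle$ such that
\begin{equation}
\big|\langle\alpha|O|\alpha\rangle-E\big|\le\min_\beta\big|\langle\beta|O|\beta\rangle-E\big|+\delta .
\end{equation}
For fixed $\xi,\kappa,\nu$, its running time is polynomial in $L$, $G$, $2^b$, $1/\delta$ and $1/\eps$.
\end{theorem}

Taking $O=H$ targets any energy, from the ground state to the middle of the spectrum. Taking $O=\sum_is_i\sigma^z_i$ and $E=L$, with $s_i=\pm1$ and $b\ge1$, gives an eigenstate whose magnetization matches the pattern $s$ optimally, up to $\delta$. This is the kind of selection that DMRG-X aims at.

\medskip\noindent{\bf Summary and Outlook:}
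Under (L$_p$) and (D$_p$), individual eigenstates of an MBL chain can be computed and sampled in polynomial time, with a bound on the global fidelity. For $p=\infty$ they can also be targeted.

The guarantee concerns the measurement sweep and does not show that DMRG-X itself converges. For the random-field Heisenberg chain it is conditional, since localization of that model is unproved. Our constants are not optimized, and we have not tested the method numerically. It remains open whether random physical fields, together with localized l-bits, imply (D$_2$) without LLA.

\bigskip
\begin{center}{\large\bf Supplement}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

Throughout, $p\in\{2,\infty\}$. Both norms are unitarily invariant and satisfy $\|XY\|_p,\|YX\|_p\le\|X\|\,\|Y\|_p$. The chain contains at most $L^2$ intervals.

\section*{Time averages from a finite window}

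The first lemma is a form of the logarithmic light cone~\cite{KCA,Borgnia}. We prove it because we need it in both norms and from the $\tau_i^z$ alone.

\begin{lemma}\label{lem:cone}
Assume {\rm(L$_p$)} for $a=z$. Let $P$ be a Pauli string supported in $B_r(n)$, let $I=B_R(n)$ with $R>r$, and let $T\ge1$. Then
\begin{equation}
\|P^I_T-P_T\|_p\le8L^5T^2\,e^{-(R-r-6b-6)/(6\xi)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=(R-r)/6$ and $u=e^{(b+1-\ell)/\xi}$. Call $J$ short if $|J|\le\ell$, and long otherwise. Long terms have $\|H_J\|\le u$. Below, $X$ and $Y$ have operator norm at most $1$, and distances refer to supports. If $X$ is at distance $D\ge\ell$ from site $j$, it commutes with $\tau^z_{j,D-1}$, so
\begin{equation}
\|[\tau_j^z,X]\|_p\le2u .
\label{eq:comm}
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}
\|[\overline{H_J},X]\|_p\le4Lu\qquad\text{if $J$ is long or $\mathrm{dist}(J,X)\ge2\ell$.}
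\label{eq:Hbar}
\end{equation}
The maps $\mathcal D_j(Y)=(Y+\tau_j^zY\tau_j^z)/2$ are commuting contractions in both norms, and their product is $Y\mapsto\overline Y$. This gives the claim for long $J$.

Otherwise let $S$ be the set of sites at distance less than $\ell$ from $J$, and let $\mathcal D_S=\prod_{j\in S}\mathcal D_j$. Telescoping and Eq.~\eqref{eq:comm} give
\[
\|\overline{H_J}-\mathcal D_SH_J\|_p\le\sum_{j\notin S}\|\mathcal D_jH_J-H_J\|_p\le(L-|S|)u .
\]
The operator $\mathcal D_SH_J$ is an average of operators $\tau H_J\tau$, where $\tau$ is a product of distinct $\tau^z_j$ with $j\in S$. These sites are at distance at least $\ell$ from $X$, and $[H_J,X]=0$. Hence
\[
\|[\tau H_J\tau,X]\|_p=\|[H_J,\tau X\tau-X]\|_p\le4|S|u .
\]
The two estimates prove Eq.~\eqref{eq:Hbar}.

\emph{Step 2.} Let $\mathrm{dist}(X,Y)\ge5\ell$. Each short $J$ is at distance at least $2\ell$ from $X$ or from $Y$. We can therefore split $H=\overline H=\sum_J\overline{H_J}$ as $F+F'$, where Eq.~\eqref{eq:Hbar} applies to $X$ for each term of $F$ and to $Y$ for each term of $F'$. Both $F$ and $F'$ are diagonal in the eigenbasis, so they commute. Using $[X,Y]=0$, we get for $t\ge0$
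\begin{align*}
\|[X(t),Y]\|_p&=\big\|[e^{iFt}Xe^{-iFt},\,e^{-iF't}Ye^{iF't}]\big\|_p\\
&\le2t\big(\|[F,X]\|_p+\|[F',Y]\|_p\big)\le8L^3tu .
\end{align*}

\emph{Step 3.} Let $V$ be the sum of the terms that meet both $I$ and its complement. Then $H-V$ and $H^I$ generate the same evolution of $P$. By Duhamel's formula, this evolution differs from $P(t)$ by at most $\int_0^t\|[V,P(s)]\|_p\,ds$. Short terms of $V$ are at distance at least $5\ell$ from $P$, so Step 2 applies to them. Each long term contributes at most $2u$ to the commutator. For $s\le T$ the integrand is thus at most $8L^5Tu$. Integrating and averaging over $t\in[0,T]$ proves the lemma.
\end{proof}

\section*{Proof of Theorem~\ref{thm:main}}

\emph{Parameters.} Choose, in this order,
\begin{equation}
\begin{gathered}
r=\lceil b+\xi\ln(12L/\eps)\rceil,\qquad M=\lceil32\ln(32L/\eps^2)\rceil,\qquad N=4^{2r+1}LM,\qquad \eta=\frac{\eps}{4N},\\
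T=(2Ge^{\kappa r}/\eta)^{1/\nu},\qquad R=r+\big\lceil6b+6+6\xi\ln(16L^5T^2/\eta)\big\rceil .
\end{gathered}
\label{eq:par}
\end{equation}
Both $\ln(1/\eta)$ and $\ln T$ are $O(r+\ln(GL/\eps))$, which gives Eq.~\eqref{eq:R}. The sweep makes at most $N$ measurements. By Lemma~\ref{lem:cone} and (D$_p$), each measured operator satisfies $\|A-\overline P\|_p\le\eta$. Since $A$ is Hermitian with $\|A\|\le1$, we have $K_\pm\ge\frac12$ and $K_+^2+K_-^2=1$.

Let $y$ be the full record of signs and $K_y$ the ordered product of the corresponding operators \eqref{eq:K}. On input $\phi$, the record $y$ has probability $\|K_y\phi\|^2$, and the output is proportional to $K_y\phi$. The sweep is thus described by the isometry $\mathcal K\phi=\sum_yK_y\phi\otimes|y\rangle$.

For any map $\mathcal X$ between these spaces, let $\|\mathcal X\|_\infty$ be its operator norm and let $\|\mathcal X\|_2^2=2^{-L}\mathrm{tr}\,\mathcal X^\dagger\mathcal X$. For either choice of input in the theorem,
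\begin{equation}
\mathbb E_\phi\|\mathcal X\phi\|^2\le\|\mathcal X\|_p^2 .
\label{eq:input}
\end{equation}
Define the \emph{ideal} sweep $K'_\pm$, $K'_y$, $\mathcal K'$ by replacing each $A$ with $\overline P$.

\emph{The sweep is close to the ideal sweep.} For Hermitian $K,K'\ge\frac12$,
\[
K-K'=\int_0^\infty e^{-sK}(K^2-K'^2)e^{-sK'}ds,
\]
as one sees by differentiating $e^{-sK}(K-K')e^{-sK'}$. Hence $\Delta_\pm=K_\pm-K'_\pm$ satisfies $\|\Delta_\pm\|_p\le\eta/4$.

Write $\mathcal K-\mathcal K'$ as a telescoping sum. Its $k$th term has ideal measurements before step $k$, the difference $\Delta_\pm$ at step $k$, and actual measurements afterwards. The later steps form an isometry and do not change either norm. For $p=\infty$, the earlier steps form an isometry and cannot increase the norm. For $p=2$, they drop out of the trace, because Hermitian measurement operators map the maximally mixed state to itself. Each term thus has norm at most $(\|\Delta_+\|_p^2+\|\Delta_-\|_p^2)^{1/2}\le\eta$, and
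\begin{equation}
\|\mathcal K-\mathcal K'\|_p\le N\eta=\eps/4 .
\label{eq:hybrid}
\end{equation}

\emph{The ideal record identifies the eigenstate.} The ideal operators are diagonal in the eigenbasis, so $K'_y|\alpha\rangle=\sqrt{q(y|\alpha)}\,|\alpha\rangle$ for a probability distribution $q(\cdot|\alpha)$. Under this distribution the signs $y_{n,P,k}$, $k=1,\dots,M$, are all independent, with means $\langle\alpha|P|\alpha\rangle/2$.

Expand $\tau^z_{n,r}=\sum_Pc_{n,P}P$. The coefficients are real, and $\sum_Pc_{n,P}^2\le1$. Define
\[
Z_n(y)=\frac2M\sum_P\sum_{k=1}^Mc_{n,P}\,y_{n,P,k},\qquad \hat\alpha_n(y)=\mathrm{sgn}\,Z_n(y),
\]
with $\mathrm{sgn}\,0=1$. These quantities appear only in the proof. The mean of $Z_n$ under $q(\cdot|\alpha)$ is $\langle\alpha|\tau^z_{n,r}|\alpha\rangle$. Call $\alpha$ regular if this mean is within $\frac12$ of $\alpha_n$ for every $n$.

For $p=\infty$, every $\alpha$ is regular. For $p=2$, we use $2^{-L}\sum_\alpha|\langle\alpha|X|\alpha\rangle|^2\le\|X\|_2^2$ and Markov's inequality. They bound the fraction of irregular $\alpha$ by $4Le^{-2(r-b)/\xi}\le\eps^2/32$.

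The summands of $Z_n$ lie in intervals whose squared lengths add up to at most $16/M$. For regular $\alpha$, Hoeffding's inequality therefore bounds the probability of $\hat\alpha_n\ne\alpha_n$ by $e^{-M/32}$. Let $e_\alpha$ be the probability of $\hat\alpha\neq\alpha$ under $q(\cdot|\alpha)$. Then $e_\alpha\le Le^{-M/32}\le\eps^2/32$ for regular $\alpha$.

Let $\Pi=\sum_y|\hat\alpha(y)\rangle\langle\hat\alpha(y)|\otimes|y\rangle\langle y|$. This is a projector, and $\mathcal K'^\dagger(1-\Pi)\mathcal K'=\sum_\alpha e_\alpha|\alpha\rangle\langle\alpha|$. For both values of $p$ it follows that
\begin{equation}
\|(1-\Pi)\mathcal K'\|_p^2\le\eps^2/16,\qquad\sum_\alpha w_\alpha e_\alpha\le\eps^2/16 .
\label{eq:ideal}
\end{equation}

\emph{Fidelity and distribution.} Equations \eqref{eq:input}--\eqref{eq:ideal} give
\[
\mathbb E\big[1-|\langle\hat\alpha|\psi\rangle|^2\big]=\mathbb E_\phi\|(1-\Pi)\mathcal K\phi\|^2\le(\eps/4+\eps/4)^2\le\eps^2 .
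\]
The laws of the actual and ideal records differ in total variation by at most $\mathbb E_\phi\|(\mathcal K-\mathcal K')\phi\|\le\eps/4$. The ideal law is $\sum_\alpha w_\alpha q(y|\alpha)$. Under it, the law of $\hat\alpha$ is within $\sum_\alpha w_\alpha e_\alpha\le\eps^2/16$ of $w$. This proves Eq.~\eqref{eq:main}.

\emph{Cost.} Keep the MPS in mixed canonical form, with the sites of the current window merged into one tensor. The sites to its right have not been acted on, so its right bond has dimension at most $\chi_0$. To advance, split off the leftmost site by an exact singular value decomposition if that site leaves the window, and then absorb the next site. The new bond has at most $2R$ window sites and one bond of dimension at most $\chi_0$ to its right. Its dimension is therefore at most $4^R\chi_0$.

Each site costs $\chi_0^3M2^{O(R)}$ operations. As usual, we count a matrix diagonalization or singular value decomposition as cubic in the dimension. \hfill$\square$

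\smallskip
Rounding errors only add up. Each measurement acts on the joint state of the chain and the record as a quantum channel, which cannot increase trace distances. Each step is also well conditioned: both outcomes have probability at least $1/4$, and an error $\zeta$ in $H^I$ changes $A$ by at most $T\zeta$. Numbers with $O(R+\ln(\chi_0TL/\eps))$ bits therefore suffice.

\section*{Proof of Theorem~\ref{thm:dis}}

\emph{Part (a).} Let $E_\alpha$ be the energy of $|\alpha\rangle$ and put $x_{\alpha\beta}=(E_\alpha-E_\beta)/2$. Since $(\sin x/x)^2\le|x|^{-1/2}$,
\[
\|P_T-\overline P\|_2^2\le T^{-1/2}Y_P,\qquad Y_P=2^{-L}\sum_{\alpha\ne\beta}|\langle\alpha|P|\beta\rangle|^2\,|x_{\alpha\beta}|^{-1/2}.
\]
For $\alpha\ne\beta$, some $h_i$ enters $x_{\alpha\beta}$ with coefficient $\pm1$. Hence $x_{\alpha\beta}$ has density at most $f$, and $\mathbb E|x_{\alpha\beta}|^{-1/2}\le1+4f$. The matrix elements are not random, so $\mathbb EY_P\le1+4f$. By Markov's inequality, the probability that $Y_P>G^2e^{4r}$ for some $i$, $r$ and $P$ supported in $B_r(i)$ is at most
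\[
\frac{L(1+4f)}{G^2}\sum_{r\ge0}4^{2r+1}e^{-4r}\le\frac{6L(1+4f)}{G^2}=\eps .
\]
Outside this event (D$_2$) holds, and Theorem~\ref{thm:main} applies.

Parts (b) and (c) rest on a deterministic lemma.

\begin{lemma}\label{lem:gap}
Assume {\rm(L$_\infty$)}. Suppose that, for every interval $I$, all level spacings of $H^I$ are at least $ge^{-\lambda|I|}$, where $0<g\le1$ and $\lambda\ge0$. Put $\mu=\lambda+1$. If $72\xi\mu\le1$, then {\rm(D$_\infty$)} holds with
\[
G=240L^5e^{\mu(12b+15)}/g,\qquad\kappa=2\mu,\qquad\nu=1/2 .
\]
\end{lemma}

\begin{proof}
Let $P$ be supported in $B_r(n)$ and let $T\ge1$. Take $I=B_R(n)$ with $R=r+\lceil6b+6+18\xi\ln T\rceil$, so that
\[
|I|\le2r+12b+15+36\xi\ln T .
\]
For $T'\in\{T,2T\}$, Lemma~\ref{lem:cone} gives $\|P^I_{T'}-P_{T'}\|\le32L^5/T$.

In the eigenbasis of $H^I$, averaging over time $T'$ preserves the diagonal of $P$. It multiplies every other entry by a factor of modulus at most $2e^{\lambda|I|}/(gT)$. The Frobenius norm of $P$ on the window is $2^{|I|/2}$. The off-diagonal part of $P^I_{T'}$ therefore has operator norm at most $2e^{\mu|I|}/(gT)$. Since $36\xi\mu\le\frac12$,
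\[
\|P_T-P_{2T}\|\le\frac{64L^5}T+\frac{4e^{\mu|I|}}{gT}\le\frac{68L^5}{g}\,e^{\mu(2r+12b+15)}\,T^{-1/2}.
\]
The spectrum of $H$ is simple, so $P_{2^kT}\to\overline P$ as $k\to\infty$. Summing the bound over $T,2T,4T,\dots$ proves the lemma, because $68/(1-2^{-1/2})<240$.
\end{proof}

By Eq.~\eqref{eq:LLA} and a union bound, the spacing assumption of Lemma~\ref{lem:gap} holds with probability at least $1-\eps$ for
\begin{equation}
\lambda=\theta^{-1}\ln C_0,\qquad g=(\eps/L^2)^{1/\theta}.
\label{eq:g}
\end{equation}
Also, the normalized partial trace is a contraction that fixes the operators on $B_r(i)$. Hence $\|\tau_i^a-\tau^a_{i,r}\|$ is at most twice the distance from $\tau_i^a$ to any such operator.

\emph{Part (b).} With probability at least $1-\eps$, every $\Gamma_i$ is at most $(C_1L/\eps)^{1/v}$. Then Eq.~\eqref{eq:H} and (L$_\infty$) hold with
\[
b=2+\xi\ln2+(\xi/v)\ln(C_1L/\eps).
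\]
Lemma~\ref{lem:gap} and Eq.~\eqref{eq:g} give (D$_\infty$) with $\xi\ln G=O(1+b+\xi\ln(L/\eps))$. Substituting into Theorem~\ref{thm:main} gives Eq.~\eqref{eq:time}.

\emph{Part (c).} We use Theorem 1(ii) and Corollary 1 of Ref.~\cite{DHH}, which imply the following. For every $C_0$ and $\theta$ there are $\gamma_0,d\in(0,1)$, $c\in(0,1]$ and $C\ge1$, independent of $L$ and $\gamma$, with this property. If the model \eqref{eq:DHH} satisfies LLA and $0<\gamma<\gamma_0$, then there are a diagonalizing unitary $U$ and a random set of sites $\mathcal R$ such that, almost surely,
\[
U\sigma_i^aU^\dagger=\sum_{J\ni i}Q_J,\qquad\sum_{J\ni i}\gamma^{-c\,|J\setminus(\mathcal R\cup\{i\})|}\,\|Q_J\|\le C,
\]
with $Q_J$ supported in the interval $J$. Moreover, $\Pr(|I\cap\mathcal R|\ge|I|/2)\le\gamma^{c|I|^d}$ for every interval $I$.

Put $\ell_0=\big\lceil[\ln(L^2/\eps)/(c\ln\gamma^{-1})]^{1/d}\big\rceil$. With probability at least $1-\eps$, the set $\mathcal R$ covers less than half of every interval of length at least $\ell_0$. Let $r\ge\ell_0$. If $J\ni i$ is not contained in $B_r(i)$, then $J\setminus\{i\}$ contains an interval of length $r$, and hence at least $r/2$ sites outside $\mathcal R$. It follows that $\|\tau_i^a-\tau^a_{i,r}\|\le2C\gamma^{cr/2}$. For $r<\ell_0$ this norm is at most $2$. Thus (L$_\infty$) holds with
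\[
\xi=\frac{2}{c\ln\gamma^{-1}},\qquad b=\ell_0+\xi\ln(2C).
\]
The Hamiltonian $H/2$ satisfies Eq.~\eqref{eq:H} with these values, and it satisfies LLA with $C_0$ replaced by $2^\theta C_0$. Since $\xi\to0$ as $\gamma\to0$, Lemma~\ref{lem:gap} applies for all $\gamma$ below some $\gamma_1(C_0,\theta)$. It gives $\ln G=O(b+\ln(L/\eps))$, and Theorem~\ref{thm:main} gives the running time. \hfill$\square$

\section*{Proof of Theorem~\ref{thm:target}}

We grow and prune a list of candidates from left to right, as in rigorous ground-state algorithms~\cite{AAI,LVV}. Here every candidate is an eigenstate of the whole chain. ``Polynomial'' refers to the quantities listed in the theorem.

\emph{Reduction.} Drop the terms of $O$ longer than $k=\lceil b+\xi\ln(4L^2/\delta)\rceil$. This changes expectation values by at most $\delta/4$. Group the other terms by their left endpoint, divide $O$ and $E$ by $L$, and replace $\delta$ by $\delta/(2L)$. It then suffices to treat $O=\sum_{m=1}^LO_m$ with $\|O_m\|\le1$ and $O_m$ supported in $B_k(m)$.

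We need four facts. Let $\rho^X_\alpha$ be the reduced density matrix of $|\alpha\rangle$ on $X$, and let $\|\cdot\|_1$ be the unnormalized trace norm. Put $r_0=\lceil b+\xi\ln8\rceil$, so that $\|\tau_j^a-\tau^a_{j,r_0}\|\le\frac18$. Distances between states are minimized over a phase.

\emph{Fact 1. If $\alpha$ and $\beta$ agree at all sites within an integer distance $s$ of $X$, then $\|\rho^X_\alpha-\rho_\beta^X\|_1\le2Le^{-(s-b)/\xi}$.}
The state $|\beta\rangle$ is obtained from $|\alpha\rangle$ by at most $L$ operators $\tau^x_j$ with $\mathrm{dist}(j,X)>s$. The commutator of each of them with a norm-one operator on $X$ has norm at most $2e^{-(s-b)/\xi}$.

\emph{Fact 2. If $B_{r_0}(j)\subseteq X$ and $\|\rho^X_\alpha-\rho_\beta^X\|_1<\frac74$, then $\alpha_j=\beta_j$.}
Otherwise the two expectation values of $\tau^z_{j,r_0}$, whose norm is at most $1$, would differ by at least $2-\frac14$.

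\emph{Fact 3. Let $\alpha^j$ be $\alpha$ with bit $j$ flipped, and let $q_0=4^{-2r_0-2}$. For a uniformly random Pauli string $P$ supported in $B_{r_0}(j)$, we have $\mathbb E_P|\langle\alpha^j|P|\alpha\rangle|^2\ge3q_0$.}
Indeed, $|\langle\alpha^j|\tau^x_{j,r_0}|\alpha\rangle|\ge\frac78$. Expanding $\tau^x_{j,r_0}$ in Pauli strings and using Cauchy--Schwarz gives $\sum_P|\langle\alpha^j|P|\alpha\rangle|^2\ge\frac34$. There are at most $4^{2r_0+1}$ strings.

\emph{Fact 4. Let $0<\zeta<1/(6\sqrt L)$ and $s=\lceil b+\xi\ln(2L/\zeta)\rceil$. An MPS within $\zeta$ of $|\alpha\rangle$ can be efficiently compressed to a normalized MPS of bond dimension $D=16^s$ within $6\sqrt L\,\zeta$ of $|\alpha\rangle$.}
We use the swap construction of Ref.~\cite{ANW}. Add an auxiliary spin at each site. The unitary $S_j=\frac12(1+\sum_a\tau_j^a\otimes\sigma_j^a)$ exchanges l-bit $j$ with auxiliary spin $j$. Prepare the chain in any product state and the auxiliary spins in the configuration $\alpha$. Then $S_L\cdots S_1$ maps this state to $|\alpha\rangle\otimes\phi'$ for some unit vector $\phi'$.

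Replacing $\tau^a_j$ by $\tau^a_{j,s}$ takes a normalized partial trace of $S_j$, so it gives a contraction. Doing so for all $j$ changes the product by at most $\frac32Le^{-(s-b)/\xi}\le\zeta$. The modified product is a left-to-right sweep of radius $s$ on sites of dimension $4$. By the counting used for Theorem~\ref{thm:main}, its output has Schmidt rank at most $D$ across every cut.

Hence the $D$ largest Schmidt weights of $|\alpha\rangle\otimes\phi'$ sum to at least $1-\zeta^2$. The same holds for $|\alpha\rangle$, since the Schmidt weights of a tensor product are products of those of its factors. Across each cut, the given MPS is therefore within $2\zeta$ of a vector of Schmidt rank at most $D$. Successive truncation of singular values has a squared error at most the sum of the optimal squared errors over the cuts~\cite{Oseledets}. The truncated MPS is thus within $3\sqrt L\,\zeta$ of $|\alpha\rangle$. Normalizing at most doubles this distance.

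\emph{Parameters.} Put $\delta'=\delta/(5L)$ and
\[
w=k+\lceil b+\xi\ln(2L^2/\delta')\rceil,\qquad \Lambda=2^{4w+2r_0+1}(2L/\delta'+1),\qquad Q=\lceil q_0^{-1}\ln(2L\Lambda/\eps)\rceil .
\]
By Fact 1,
\begin{equation}
\big|\langle\alpha|O_m|\alpha\rangle-\langle\beta|O_m|\beta\rangle\big|\le\delta'/L\qquad\text{if $\alpha$ and $\beta$ agree on $B_w(m)$.}
\label{eq:loc}
\end{equation}
Define $\zeta$ by $6\sqrt L\,\zeta=\min\{q_0,\delta'/(8L),\eps\}$. Every sweep below is run with accuracy
\[
\eps'=\min\Big\{q_0,\ \tfrac12\zeta\sqrt{\eps/(1+L\Lambda Q)}\Big\}
\]
and is followed by the compression of Fact 4. The numbers $\Lambda$, $Q$, $D$ and $1/\eps'$ are polynomial.

For $0\le n\le L$, let $J_n=[n-2w,n]\cap[1,L]$, and let $X_n$ be the set of sites within distance $r_0$ of $J_n$. Let $\Sigma_n$ denote the expectation value of $\sum_{m\le n-w}O_m$.

\emph{Algorithm.} The initial list contains the result of one sweep on a product state. For $n=1,\dots,L$, do the following.
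\begin{itemize}
\item \emph{Extend.} For each listed MPS, make $Q$ independent attempts. An attempt applies a random Pauli string supported in $B_{r_0}(n)$ to a copy of the MPS and then sweeps. Add all the results to the list.
\item \emph{Prune.} Go through the list in order. Discard an MPS if some previously kept MPS has both a reduced density matrix on $X_n$ within $1$ of it in trace norm and a value of $\Sigma_n$ within $\delta'$. Abort if more than $\Lambda$ states are kept.
\end{itemize}
Finally, return the listed MPS whose expectation value of $O$ is closest to $E$. There are at most $1+L\Lambda Q$ sweeps, and every step takes polynomial time.

\emph{The good event.} For unit vectors, the squared distance is at most twice the infidelity. By Theorem~\ref{thm:main} and Markov's inequality, a sweep ends farther than $\zeta$ from its eigenstate $|\hat\alpha\rangle$ with probability at most $2\eps'^2/\zeta^2$, whatever its input. The probability that this ever happens is at most $\eps/2$.

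As long as it has not happened, each listed MPS is within $6\sqrt L\,\zeta$ of an eigenstate, whose label we attach to it. Its fidelity is at least $1-\eps$. Its reduced density matrices are accurate to $\frac18$ in trace norm, and its values of $\Sigma_n$ and $\langle O\rangle$ are accurate to $\delta'/4$.

By Fact 3 and Theorem~\ref{thm:main}, an attempt at stage $n$ from such a state with label $\alpha$ produces the label $\alpha^n$ with probability at least $3q_0-6\sqrt L\,\zeta-\eps'\ge q_0$. All $Q$ attempts miss with probability at most $\eps/(2L\Lambda)$. So with probability at least $1-\eps$, every sweep is accurate and every required flip is found. We assume this from now on.

\emph{The algorithm does not abort.} Consider kept states whose labels agree on all sites within distance $w$ of $X_n$. By Fact 1, their computed density matrices on $X_n$ differ by at most $\delta'/L+\frac14\le1$. Their computed values of $\Sigma_n$ must then be more than $\delta'$ apart. These values lie in $[-L,L]$, so there are at most $2L/\delta'+1$ such states. At most $4w+2r_0+1$ sites lie within distance $w$ of $X_n$. Hence at most $\Lambda$ states are kept.

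\emph{Every eigenstate is represented.} We claim that after stage $n$, for every $\beta$, some listed label $\alpha$ satisfies
\begin{equation}
\alpha_j=\beta_j\ \text{ for all }j\in J_n,\qquad|\Sigma_n(\alpha)-\Sigma_n(\beta)|\le4n\delta' .
\label{eq:inv}
\end{equation}
This is trivial for $n=0$. Suppose that $\alpha$ satisfies it at stage $n-1$. One of $\alpha$ and $\alpha^n$, call it $\alpha'$, agrees with $\beta$ on $J_n$, and both are in the extended list.

Site $n$ lies outside $B_w(m)$ for every $m\le n-1-w$. So Eq.~\eqref{eq:loc} gives $|\Sigma_{n-1}(\alpha')-\Sigma_{n-1}(\alpha)|\le\delta'$. The new term, if there is one, has $m=n-w$ and $B_w(m)=J_n$. Its values in $\alpha'$ and $\beta$ differ by at most $\delta'$.

If $\alpha'$ is discarded, some kept label has an exact density matrix on $X_n$ within $\frac54$ of that of $\alpha'$, and an exact value of $\Sigma_n$ within $\frac32\delta'$. By Fact 2, this label agrees with $\alpha'$ on $J_n$. The total error has grown by less than $4\delta'$, which proves Eq.~\eqref{eq:inv}.

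Finally, apply Eq.~\eqref{eq:inv} with $n=L$ to an optimal $\beta$. The remaining terms have $m>L-w$ and $B_w(m)\subseteq J_L$, so by Eq.~\eqref{eq:loc} they add at most $\delta'$. Selecting by computed values adds at most $\delta'/2$. The returned state is therefore optimal to within $(4L+\frac32)\delta'\le\delta$. \hfill$\square$

\end{document}
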